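# Uniform bounds on density and spin spectra of imbalanced normal Fermi gases from collisionless to hydrodynamic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density and spin dynamic structure factors of a degenerate two-component normal Fermi gas with arbitrary mass and population imbalance, keeping the full collision integral of the linearized Boltzmann equation. We prove that they lie within a factor 1.061 of an explicit $2\times2$ continued fraction at every wavenumber, frequency and collision rate. No choice of constant relaxation rates gives a better uniform bound, and a factor 1.14 holds for any stable isotropic three-dimensional Fermi liquid. With mass imbalance alone, the collisionless spin peak turns into a dip at the first sound frequency, whose depth exceeds 78% in a $^6$Li–$^{40}$K mixture. Strong imbalance of either kind raises the crossover temperature, and we give both exponents.

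## I. Introduction

The crossover from zero sound to first sound is a basic property of Fermi liquids [1–3], and the emergence of sound has been resolved in a uniform atomic gas [4]. With the true collision integral, the low-temperature kinetic equation is solvable in the hydrodynamic and collisionless limits [5,6]. Between these limits, variational bounds [7,8] and exact solutions [6,9] are known for a single angular harmonic, and exact results for uniform perturbations have been used to test relaxation time approximations [9,10]. In a dilute gas, however, the sound speed is comparable to the Fermi velocity, and streaming couples all harmonics. This problem has been solved numerically for the balanced gas by truncating a polynomial expansion [4,11,12].

For imbalanced gases, the transport coefficients [13,14] and the collisionless response [15] are known, and spin hydrodynamics can now be measured in a box trap [16]. Narushima, Watabe and Nikuni [17] computed the crossover numerically with a single relaxation time. They reported that mass imbalance raises the crossover temperature and produces a spin peak only on the collisionless side. They also reported that population imbalance leaves the crossover in place and produces a spin peak on both sides. To our knowledge, no expression with a proved error bound covers the whole crossover with all harmonics coupled, even in the balanced gas.

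In this paper, we give such an expression for all mass and population ratios. The bound is relative and holds at each frequency, so it controls narrow peaks, dips and tails equally well. We also find that the spin peak of a mass imbalanced gas changes into a dip, and that population imbalance does shift the crossover.

## II. Linearized Boltzmann Equation and Moment Equation

We set $\hbar=k_B=1$. The component $\sigma=\uparrow,\downarrow$ has mass $m_\sigma$, Fermi momentum $k_\sigma$, velocity $v_\sigma=k_\sigma/m_\sigma$, density $n_\sigma=k_\sigma^3/6\pi^2$ and density of states $N_\sigma=m_\sigma k_\sigma/2\pi^2$. The imbalance parameters are $r_m=m_\downarrow/m_\uparrow>0$ and $r_N=n_\downarrow/n_\uparrow=\kappa^3$, with $0<\kappa\le1$.

The two components interact with a contact coupling $g\neq0$. We assume that the uniform state is stable, that is, $g^2N_\uparrow N_\downarrow<1$. The value $gN_\uparrow=22.5$ used in most figures of Ref. [17] violates this condition unless $r_m\kappa<0.002$.

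We work to leading order in $T/T_{{\rm F},\sigma}$, with an arbitrary ratio of frequency to collision rate. At long wavelengths this limit contains the whole crossover, whose temperature is proportional to $\sqrt q$.

Consider a potential $U_\sigma e^{i({\bf q}\cdot{\bf r}-\omega t)}$. We write $\delta f_\sigma=-(\partial f^0_\sigma/\partial\epsilon)\nu_\sigma$ and $\phi_\sigma=\nu_\sigma+g\,\delta n_{-\sigma}+U_\sigma$. The linearized Boltzmann equation is

$$-i\omega\nu_\sigma+iqv_\sigma\cos\theta\,\phi_\sigma=-(L\phi)_\sigma . \tag{1}$$

With $x=(\epsilon-\mu_\sigma)/T$ and $h(x)=1/[2\cosh(x/2)]$, we use the inner product

$$\langle\phi,\psi\rangle=\sum_\sigma N_\sigma\int\frac{d\Omega}{4\pi}\int dx\,h^2\phi_\sigma^*\psi_\sigma . \tag{2}$$

The full collision operator is defined by

$$\langle\phi,L\phi\rangle=\frac{\pi g^2}{T}\int\frac{d{\bf p}_1d{\bf p}_2d{\bf p}_3}{(2\pi)^9}\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,f^0_1f^0_2(1-f^0_3)(1-f^0_4)\,|\Phi|^2, \tag{3}$$

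where ${\bf p}_4={\bf p}_1+{\bf p}_2-{\bf p}_3$ and $\Phi=\phi_\uparrow(1)+\phi_\downarrow(2)-\phi_\uparrow(3)-\phi_\downarrow(4)$.

The mean-field operator $(F\nu)_\sigma=g\,\delta n_{-\sigma}$ is self-adjoint, with eigenvalues $0$ and $\pm g\sqrt{N_\uparrow N_\downarrow}$. Hence $M=(1+F)^{-1}$ is bounded and positive. Since $\nu=M(\phi-U)$, Eq. (1) becomes

$$(L+iX)\phi=-i\omega s,\qquad X=qv_\sigma\cos\theta-\omega M,\qquad s=MU . \tag{4}$$

The density and spin responses are $\chi_{\rm d,s}=\langle U,\nu\rangle$ with $U=(1,\pm1)$. It follows that

$$-{\rm Im}\,\chi_{\rm d,s}=\omega\,{\rm Re}\,\langle s,(L+iX)^{-1}s\rangle,\qquad S_{\rm d,s}=\frac{-{\rm Im}\,\chi_{\rm d,s}}{\pi(1-e^{-\omega/T})}. \tag{5}$$

Only axially symmetric functions that are even in $x$ are excited. We expand $\phi=\sum_l\sqrt{2l+1}\,P_l(\cos\theta)\phi_l(x)$, where $\phi_l$ has two components. Appendix A gives

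$$\langle\phi,L\phi\rangle=G\sum_l\int dx\,h^2\,\phi_l^\dagger\,(A-\Lambda_lB)\,\phi_l , \tag{6}$$

where $A$ and $B$ act only on $x$ and contain no parameters. The collision strength and the mean free paths are

$$G=\frac{g^2m_\uparrow^2m_\downarrow^2k_\downarrow T^2}{16\pi^3},\qquad \ell_\sigma=\frac{N_\sigma v_\sigma}{G}. \tag{7}$$

The angular matrices do not depend on the masses:

$$\Lambda_l=\begin{pmatrix}\lambda_l^\uparrow&\lambda_l^\times\\ \lambda_l^\times&\frac1{2l+1}\end{pmatrix},\qquad \lambda_l^\uparrow=\int_0^1P_l(1-2\kappa^2y^2)\,dy,\qquad \lambda_l^\times=\frac{[1-(-1)^l]\kappa^l}{2l+1}. \tag{8}$$

We show in the same appendix that, for every $l$ and $\kappa$,

$$-\tfrac13\le\Lambda_l\le1 . \tag{9}$$

An eigenvector of $\Lambda_l$ with eigenvalue $\lambda$ has a collisionless relaxation coefficient $\gamma_+=\frac43(1-\lambda)$ and a hydrodynamic one $\gamma_-=\gamma_+/R$. Their ratio is the known function [5,6,9]

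$$R(\lambda)=1+\frac{1-\lambda}{3}\sum_{j\ge1}\frac{4j+3}{\alpha_j(\alpha_j-\lambda)},\qquad\alpha_j=(j+1)(2j+1). \tag{10}$$

We now form the geometric mean $\bar\gamma=\sqrt{\gamma_+\gamma_-}$. Let $\bar L$ be the operator on energy-independent functions obtained by replacing $A-\Lambda_lB$ in Eq. (6) with the matrix function $\bar\gamma(\Lambda_l)$. It conserves both particle numbers and the total momentum. We also define

$$N={\rm diag}(N_\sigma),\qquad V={\rm diag}(N_\sigma v_\sigma),\qquad E=\begin{pmatrix}1/N_\uparrow&g\\ g&1/N_\downarrow\end{pmatrix},\qquad e_l=\frac{l}{\sqrt{4l^2-1}}.$$

With $\bar L$ in place of $L$, Eq. (1) gives $\omega\,\delta n=qe_1V\phi_1$, $\phi_0=U+E\,\delta n$, and the moment equation

$$[G\bar\gamma(\Lambda_l)-i\omega N]\phi_l+iqV(e_l\phi_{l-1}+e_{l+1}\phi_{l+1})=0\qquad(l\ge1). \tag{11}$$

Substituting $\phi_l=-iqe_lZ_l^{-1}V\phi_{l-1}$, we obtain

$$\bar\chi_{\rm d,s}=U^{T}\left[\frac{3i\omega}{q^2}V^{-1}Z_1V^{-1}-E\right]^{-1}U, \tag{12}$$

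$$Z_l=G\bar\gamma(\Lambda_l)-i\omega N+\frac{(l+1)^2q^2}{(2l+1)(2l+3)}\,VZ_{l+1}^{-1}V . \tag{13}$$

This continued fraction converges (Appendix B). We denote the corresponding structure factors by $\bar S_{\rm d,s}$.

## III. Results

Our main result, proved in Appendix B, is that the structure factors of the full equation (1) satisfy

$$\boxed{\;K_*^{-1}\,\bar S_{\rm d,s}(q,\omega)\le S_{\rm d,s}(q,\omega)\le K_*\,\bar S_{\rm d,s}(q,\omega),\qquad K_*=\sqrt{R(-1/3)}<1.061\;} \tag{14}$$

for all $q,\omega,G>0$, all $r_m$ and $r_N$, and every stable coupling of either sign. The same bound holds for any other real choice of $(U_\uparrow,U_\downarrow)$. Because it holds at each frequency, it also applies to integrated weights and to spectra broadened by an experimental resolution.

Appendix B establishes three further statements:

1. No approximation with relaxation rates independent of energy, frequency and wavenumber satisfies Eq. (14) with a constant smaller than $K_*$.
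2. For every $0<\delta<1$, an explicit finite linear system with energy-dependent rates gives $S_{\rm d,s}$ within a factor $1/(1-\delta)$, uniformly in $q$, $\omega$ and $G$.
3. The construction extends to any stable isotropic three-dimensional Fermi liquid, with arbitrary Landau parameters and scattering amplitudes. The constant is then at most $\sqrt{R(-3)}<1.14$.

We next examine the imbalance effects. In the hydrodynamic limit, Eq. (1) can be solved without the factor $K_*$ (Appendix C). Let $\rho_\sigma=m_\sigma n_\sigma$, $\rho=\rho_\uparrow+\rho_\downarrow$ and $c_\sigma^2=v_\sigma^2/3+gn_{-\sigma}/m_\sigma$. The first sound speed is given by $\rho c^2=\sum_\sigma\rho_\sigma c_\sigma^2$. As in a classical mixture [18], the damping rate $\Gamma=\Gamma_\eta+\Gamma_\zeta$ has a viscous and a diffusive part:

$$\Gamma_\eta=\frac{2\eta q^2}{3\rho},\qquad\Gamma_\zeta=\frac{\Delta^2q^2}{2\rho c^2\zeta},\qquad\Delta=\frac{\rho_\uparrow\rho_\downarrow}{\rho}(c_\uparrow^2-c_\downarrow^2). \tag{15}$$

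The viscosity and the drag coefficient, which are special cases of multicomponent transport theory [13,14], are

$$\eta=\frac15\sum_\sigma\frac{n_\sigma k_\sigma\ell_\sigma}{\gamma_-(\lambda_2^\sigma)},\qquad\zeta=\frac{8Gk_\downarrow^2}{27\,R\big((1-2\kappa^2)/3\big)}, \tag{16}$$

with $\lambda_2^\uparrow=1-2\kappa^2+\frac65\kappa^4$ and $\lambda_2^\downarrow=\frac15$.

In a population imbalanced gas, the first sound peak in $S_{\rm s}$ is $[(1-r_N)/(1+r_N)]^2$ times that in $S_{\rm d}$, whatever the masses. For equal densities $n_\sigma=n$ this term vanishes, but a structure of the same order as the spin-diffusion background remains. Near $\omega=cq$,

$$-{\rm Im}\,\chi_{\rm s}\simeq\frac{n^2q^2}{\zeta\omega}\left[1-\frac{\Gamma_\zeta\Gamma}{(\omega-cq)^2+\Gamma^2}\right]. \tag{17}$$

The zero sound peak of a mass imbalanced gas (Appendix D) is therefore replaced by a dip of fractional depth $\Gamma_\zeta/\Gamma$. The dip arises because the spin drive excites first sound, whose pressure gradient opposes the relative flow. Its depth follows from

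$$\frac{\Gamma_\zeta}{\Gamma_\eta}=\frac{3R(-1/3)}{4R(1/5)}\,\frac{(1-r_m)^2}{r_m}\,\frac{(1+\bar g)^2}{1+2\bar g},\qquad\bar g=\frac{gN_\uparrow N_\downarrow}{N_\uparrow+N_\downarrow}. \tag{18}$$

The first factor is approximately $0.781$. The last is at least $1$, since stability implies $|\bar g|<1/2$. For $^6$Li–$^{40}$K, with $r_m\simeq0.15$, the dip thus removes more than 78% of the background at any stable coupling.

For strong mass imbalance, Eq. (14) lets us follow this dip beyond the hydrodynamic regime. We take $r_N=1$, so that $\ell_\uparrow=\ell_\downarrow=\ell$, and let $r_m\to0$ at fixed

$$z=\frac{\omega}{cq},\qquad d=\frac{3\sqrt3\,K_*}{8}\,\frac{q\ell}{\sqrt{r_m}}.$$

The continued fraction then reduces to (Appendix C)

$$-\frac{{\rm Im}\,\bar\chi_{\rm d,s}}{N_\downarrow}\to\frac dz\,\frac{(z^2\pm1)^2}{(z^2-1)^2+d^2z^2}. \tag{19}$$

Since the bound (14) is multiplicative, the exact spin spectrum also vanishes at $z=1$ in this limit, for every $d$. In the density channel, the last factor has a maximum at $z=1$ only if $d<2$, that is, $q\ell\lesssim2.9\sqrt{r_m}$. The first sound resonance is therefore lost well before the motion becomes ballistic at $q\ell\sim1$.

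Finally, we locate the hydrodynamic edge of the crossover. Since $\Gamma\propto T^{-2}$, we define $T_{\rm h}$ by $\Gamma/cq=(T_{\rm h}/T)^2$. At fixed $g$, $m_\uparrow$ and $n_\uparrow$, Eqs. (7), (15) and (16) give

$$\frac{T_{\rm h}}{\sqrt q}\propto\begin{cases}r_m^{-5/4}&(r_m\to0,\ r_N=1),\\[2pt] r_N^{-1/2}&(r_N\to0,\ r_m=1).\end{cases} \tag{20}$$

Here $q$ must be small enough for both components to be degenerate at $T_{\rm h}$. The first line follows from $\Gamma_\zeta/cq\propto q\ell/\sqrt{r_m}$ and $\ell\propto r_m^{-2}$. It makes the trend found in Ref. [17] quantitative.

The second line follows from $\ell_\uparrow\propto1/\kappa$ and $1-\lambda_2^\uparrow\simeq2\kappa^2$, while $\Gamma_\zeta=O(\kappa^3)$. It reflects the known growth of the viscosity with polarization [14], and it differs from the conclusion of Ref. [17]. Majority atoms are deflected only through angles of order $\kappa$, which a mean-collision time does not register. Moreover, the mean-collision rate defined in Ref. [17] equals $4GT/[3(n_\uparrow+n_\downarrow)]\propto T^3$ in this regime, whereas the relaxation rates scale as $T^2$.

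Our results take the degenerate Boltzmann equation in the normal phase as their starting point. The comparison inequality of Appendix B does not use degeneracy, but we have not obtained an explicit constant for $T\sim T_{\rm F}$. That case remains open.

## IV. Conclusions

We have shown that one explicit continued fraction gives the density and spin spectra of a degenerate imbalanced Fermi gas, with the full collision integral, to within 6.1% throughout the crossover. With mass imbalance alone, the spin spectrum changes from a zero sound peak to a first sound dip, which becomes complete at large mass ratio. Strong mass imbalance and strong population imbalance both move the onset of hydrodynamics to higher temperatures.

## Appendix A: Collision integral

We separate energies from angles in the standard way [19]. Let ${\bf Q}={\bf p}_3-{\bf p}_1={\bf p}_2-{\bf p}_4$, and let $\varphi_\sigma$ be the azimuth of each pair about ${\bf Q}$. Then

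$$d{\bf p}_1d{\bf p}_2d{\bf p}_3=m_\uparrow^2m_\downarrow^2\,dQ\,d\Omega_Q\,d\varphi_\uparrow d\varphi_\downarrow\prod_{i=1}^4d\epsilon_i .$$

On the Fermi surfaces, $y=Q/2k_\downarrow$ is uniform on $[0,1]$, and the total measure of $Q$ and the angles is $32\pi^3k_\downarrow$. On the energy shell, the occupation factors equal $\prod_ih(x_i)$. Equation (3) becomes

$$\langle\phi,L\phi\rangle=\frac{G}{\pi^2}\int d^4x\,\delta(x_1+x_2-x_3-x_4)\prod_ih(x_i)\,\langle|\Phi|^2\rangle_{\rm ang}. \tag{A1}$$

This form is invariant under $x\to-x$, so even and odd functions decouple.

We use the convolutions $h*h=x/[2\sinh(x/2)]$ and $h*h*h=(\pi^2+x^2)h/2$ [19]. For even functions, the energy integral of each diagonal term of $|\Phi|^2$ gives $\pi^2A/2$, and that of each cross term gives $\pi^2B/2$, where

$$Au=\Big(1+\frac{x^2}{\pi^2}\Big)u,\qquad Bu=\frac{2}{\pi^2h}\,h*h*(hu). \tag{A2}$$

In particular, $A1=B1$, and both have average $4/3$ with the weight $h^2$. Replacing $|\Phi|^2$ by $2T$ in Eqs. (3) and (A1) gives the number of collisions per unit time and volume, $4GT/3$, used in Sec. III.

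Averaging over overall rotations makes the form diagonal in $l$ and gives the pair $(i,j)$ a factor $P_l(\hat{\bf p}_i\cdot\hat{\bf p}_j)$. The projections of $\hat{\bf p}_1,\dots,\hat{\bf p}_4$ on $\hat{\bf Q}$ are $-\kappa y,\ y,\ \kappa y,\ -y$. The pairs $(1,3)$ and $(2,4)$ give $P_l(1-2\kappa^2y^2)$ and $P_l(1-2y^2)$.

For unlike components the azimuths are independent. By the addition theorem, the pairs $(1,4)$ and $(3,2)$ give $P_l(\kappa y)P_l(y)$. The pairs $(1,2)$ and $(3,4)$ give $(-1)^l$ times this product and enter with the opposite sign. Since $P_l(\kappa y)-\kappa^lP_l(y)$ has lower degree and the same parity as $P_l$,

$$\int_0^1P_l(\kappa y)P_l(y)\,dy=\frac{\kappa^l}{2l+1}. \tag{A3}$$

For the diagonal entries we use Clausen's identity, following an idea of Askey and Gasper [20]. In terms of rising factorials,

$$P_l(t)^2=\sum_j\frac{(-l)_j(l+1)_j(\frac12)_j}{(j!)^3}(1-t^2)^j,\qquad P_l(1-2t^2)=\sum_j\frac{(-l)_j(l+1)_j}{(j!)^2}t^{2j}.$$

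We have $\int_0^1(1-y^2)^jdy=j!/(\frac32)_j$ and $(\frac12)_j/(\frac32)_j=1/(2j+1)$. Termwise integration then gives

$$\lambda_l^\uparrow=\int_0^1P_l\Big(\sqrt{1-\kappa^2(1-y^2)}\Big)^2dy\ \ge0 . \tag{A4}$$

At $\kappa=1$ this equals $1/(2l+1)$, which completes Eqs. (6) and (8). Dominated convergence also shows that $\Lambda_l\to0$ as $l\to\infty$.

We now prove Eq. (9). The first two matrices are

$$\Lambda_0=1,\qquad 1-\Lambda_1=\frac23\begin{pmatrix}\kappa^2&-\kappa\\-\kappa&1\end{pmatrix}. \tag{A5}$$

The eigenvalues of $\Lambda_1$ are $1$ and $(1-2\kappa^2)/3\ge-1/3$. For even $l\ge2$, $\Lambda_l$ is diagonal with entries in $[0,1)$. For odd $l\ge3$, the diagonal entries are nonnegative, so $\Lambda_l\ge-\lambda_l^\times\ge-2/7$.

For the upper bound at odd $l$, the addition theorem gives $P_l(1-2t^2)=\sum_m(-1)^{l+m}w_m$, where $w_m\ge0$, $\sum_mw_m=1$ and $w_0=P_l(t)^2$. Together with Eq. (A3) and the Schwarz inequality, this yields

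$$1-\lambda_l^\uparrow\ge2\int_0^1P_l(\kappa y)^2dy\ge\frac{2\kappa^{2l}}{2l+1},\qquad\det(1-\Lambda_l)\ge\frac{4(l-1)\kappa^{2l}}{(2l+1)^2}.$$

Thus Eq. (9) holds, and $\Lambda_l<1$ for all $l\ge2$.

The energy problem is solved as in Refs. [5,6]. The unitary Fourier transform of $hu$, with kernel proportional to $e^{i\xi x/\pi}$, maps

$$A\to1-\partial_\xi^2,\qquad B\to2\,{\rm sech}^2\xi,\qquad u=1\to{\rm sech}\,\xi/\sqrt2 .$$

The functions $\psi_j={\rm sech}\,\xi\,P'_{2j+1}(\tanh\xi)$, $j\ge0$, form a complete even set and obey $A\psi_j=\alpha_jB\psi_j$. They satisfy $(\psi_j,B\psi_{j'})=8\alpha_j\delta_{jj'}/(4j+3)$, and each has overlap $\sqrt2$ with ${\rm sech}\,\xi/\sqrt2$. Here round brackets denote the energy inner product. For $\lambda<1$, we therefore have

$$\big(1,(A-\lambda B)1\big)=\gamma_+,\qquad\big(1,(A-\lambda B)^{-1}1\big)=\sum_{j\ge0}\frac{4j+3}{4\alpha_j(\alpha_j-\lambda)}=\frac1{\gamma_-}. \tag{A6}$$

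The Schwarz inequality then gives, for every $u$,

$$\gamma_-\,|(1,u)|^2\le\big(u,(A-\lambda B)u\big). \tag{A7}$$

This also holds at $\lambda=1$, where $\gamma_\pm=0$.

Every term of the series (10), including its factor $1-\lambda$, decreases with $\lambda$. For $\lambda<0$, we keep $j=1,2$ exactly and bound the rest using $\sum_{j\ge0}(4j+3)/\alpha_j^2=\pi^2/3$. This gives $R(-1/3)<1.124$ and $R(-3)<1.29$. As a check, $R(1/5)\simeq1.079$ agrees with the viscosity correction found in Ref. [11].

## Appendix B: Bounds on the dynamic structure factor

We first check that the solutions exist. By Appendix A, the null space of $L$ consists of the functions $\phi_\sigma=\beta_\sigma+\beta k_\sigma\cos\theta$, and the rest of the spectrum is separated from zero. Adding the projector on this null space makes $L\pm iX$ coercive. By the Fredholm alternative, $L\pm iX$ is therefore invertible if it has no null vector.

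A null vector must satisfy $L\phi=0$ and $X\phi=0$. For $q>0$, the $l=2$ part of $X\phi$ forces $\beta=0$, and the $l=1$ part then forces $\beta_\sigma=0$. The same argument applies to $\bar L$. Moreover, the system (11) restricted to $l\ge2$ is bounded and coercive. Its Galerkin truncations converge, and these are the truncations of Eq. (13).

We now prove a comparison inequality. Let $\Pi$ be an orthogonal projector with $\Pi X=X\Pi$ and $\Pi s=s$. Let $\bar L\ge0$ act on its range, and suppose that

$$\langle u,Lu\rangle\le K\langle u,\bar Lu\rangle\quad(u=\Pi u),\qquad\langle\Pi\phi,\bar L\Pi\phi\rangle\le K\langle\phi,L\phi\rangle\quad(\text{all }\phi). \tag{B1}$$

Let $D={\rm Re}\langle s,(L+iX)^{-1}s\rangle$, and define $\bar D$ in the same way with $\bar L$. We claim that

$$K^{-1}\bar D\le D\le K\bar D . \tag{B2}$$

We pair the equation with its adjoint, a device used by Cherkaev and Gibiansky for lossy composites [21]. Put $\phi_\pm=(L\pm iX)^{-1}s$, $a=(\phi_++\phi_-)/2$ and $b=(\phi_+-\phi_-)/2$. Then

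$$La+iXb=s,\qquad Lb+iXa=0,\qquad D=\langle a,s\rangle=\langle a,La\rangle+\langle b,Lb\rangle . \tag{B3}$$

The same relations hold for $\bar L$, $\bar a$, $\bar b$ and $\bar D$. Inserting the expression for $s$ from one problem into the other, and using $X=X^\dagger$, gives

$$\bar D=\langle\bar a,La\rangle+\langle\bar L\bar b,\Pi b\rangle,\qquad D=\langle\Pi a,\bar L\bar a\rangle+\langle Lb,\bar b\rangle . \tag{B4}$$

The operator $X$, which contains $q$, $\omega$ and the mean field, has dropped out. By the Schwarz inequality and Eq. (B1), each right-hand side is at most

$$\sqrt K\left[\sqrt{\langle a,La\rangle\langle\bar a,\bar L\bar a\rangle}+\sqrt{\langle b,Lb\rangle\langle\bar b,\bar L\bar b\rangle}\right]\le\sqrt{KD\bar D}.$$

This proves Eq. (B2).

To obtain Eq. (14), we take $\Pi$ to be the energy average with weight $h^2$. It commutes with $X$, because $v_\sigma$ is independent of $x$ and $F=\Pi F\Pi$. It also leaves $s$ unchanged. After diagonalizing each $\Lambda_l$, Eqs. (A6) and (A7) reduce the conditions (B1) to $\gamma_+\le K\bar\gamma$ and $\bar\gamma\le K\gamma_-$. Both hold if $\sqrt{R(\lambda)}\le K$. Equation (9) and the monotonicity of $R$ allow $K=K_*$, and Eq. (14) follows from Eq. (5).

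For optimality, consider the balanced gas as $q\to0$ at fixed $\omega$. Only the spin current, with $\lambda=-1/3$, then contributes to $S_{\rm s}$. Up to a factor independent of the collision operator, $S_{\rm s}$ equals

$${\rm Re}\,\big(1,[G(A+B/3)-i\omega N_\uparrow]^{-1}1\big).$$

By Eq. (A6), this tends to $1/G\gamma_-$ at low frequency and behaves as $G\gamma_+/(\omega N_\uparrow)^2$ at high frequency. A model with a constant coefficient $\gamma$ gives the same forms with $\gamma$ in both places. The two ratios of exact to model spectra are $\gamma/\gamma_-$ and $\gamma_+/\gamma$. Their product is $K_*^2$, so at least one is no smaller than $K_*$.

For higher accuracy, we truncate the gain term in the spirit of Gross and Jackson [22]. Relative to $A$, the form (6) has eigenvalues $1-\lambda/\alpha_j$. Define $L_\delta$ by replacing each of them by $1$ whenever $|\lambda|/\alpha_j\le\delta$. Then $(1-\delta)L_\delta\le L\le(1+\delta)L_\delta$, and Eq. (B2) applies with $\Pi=1$ and $K=1/(1-\delta)$. Since $\Lambda_l\to0$ and $\alpha_j\to\infty$, only finitely many eigenvalues are retained. Hence $L_\delta+iX$ is a multiplication operator plus an operator of finite rank, and its inversion is a finite linear system.

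Finally, consider a general stable isotropic three-dimensional Fermi liquid with finite, nonzero quasiparticle lifetimes $\tau_\sigma$. The scattering probabilities change only the angular weights in Eq. (A1) [13,19]. The operator $G(A-\Lambda_lB)$ becomes $\mathcal G^{1/2}(A-\Lambda_lB)\mathcal G^{1/2}$, with $\mathcal G={\rm diag}(N_\sigma/\tau_\sigma)$ and new symmetric matrices $\Lambda_l$.

Applying $0\le|\Phi|^2\le4\sum_i|\phi(i)|^2$ to energy-independent functions gives $-3\le\Lambda_l\le1$. The Landau interaction still satisfies $F=\Pi F\Pi$, so the proof goes through with $K=\sqrt{R(-3)}$. Here the response is defined by $\omega\to\omega+i\varepsilon$ with $\varepsilon\to0^+$. This adds $\varepsilon M$ to both collision operators, which ensures invertibility and preserves Eq. (B1).

## Appendix C: First sound

We eliminate from Eq. (1) all components except the energy-independent ones with $l=0,1$. The $l=0$ components have no direct coupling to the eliminated ones. The exact response therefore has the form (12), with $Z_1$ replaced by the exact Schur complement $\mathcal Z$. With $\hat k={\rm diag}(k_\sigma)$ and $\hat n={\rm diag}(n_\sigma)=\hat kV/3$,

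$$\chi_{\rm d,s}=(\hat nU)^T\mathcal D^{-1}(\hat nU),\qquad\mathcal D=\frac{i\omega}{3q^2}\hat k\mathcal Z\hat k-\hat nE\hat n . \tag{C1}$$

On the eliminated subspace, $L$ is bounded below by a positive multiple of $G$, and $X$ is bounded. We may thus expand in $1/G$. Equation (A6) gives $\mathcal Z=G\gamma_-(\Lambda_1)+O(1)$.

The momentum vector ${\bf k}=(k_\uparrow,k_\downarrow)^T$ is annihilated by $L$, and its only coupling to the eliminated subspace is the streaming term $qe_2V{\bf k}$ in $l=2$. Hence

$${\bf k}^T\mathcal Z{\bf k}=-i\omega\,{\bf k}^TN{\bf k}+\frac{4q^2}{15G}(V{\bf k})^T\gamma_-(\Lambda_2)^{-1}V{\bf k}+O(G^{-2}).$$

Since $L$ does not mix $l=1$ with $l=2$, we also have $\mathcal Z{\bf k}=-i\omega N{\bf k}+O(G^{-1})$.

We use the center-of-mass vector $(1,1)$ and the relative vector $(\rho_\downarrow,-\rho_\uparrow)/\rho$ as a basis. With $N_\sigma k_\sigma^2=3\rho_\sigma$ and Eq. (A5), the matrix elements are

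$$\begin{aligned}\mathcal D_{cc}&=\rho\Big(\frac{\omega^2}{q^2}-c^2\Big)+\frac43i\omega\eta+O(G^{-2}),\\ \mathcal D_{cr}&=-\Delta+O(G^{-1}),\\ \mathcal D_{rr}&=\frac{i\omega\zeta}{q^2}+O(1),\end{aligned} \tag{C2}$$

with $\eta$ and $\zeta$ as in Eq. (16). For $\omega-cq=O(G^{-1})$, we obtain to leading order

$$\mathcal D_{cc}=\frac{2\rho c}{q}(\omega-cq+i\Gamma_\eta),\qquad\mathcal D_{cc}-\frac{\mathcal D_{cr}^2}{\mathcal D_{rr}}=\frac{2\rho c}{q}(\omega-cq+i\Gamma),$$

which gives Eq. (15). The center-of-mass component of the force $\hat nU$ is $n_\uparrow\pm n_\downarrow$, and its square determines the weight of the peak.

For a spin drive at equal densities, that component vanishes and the relative component is $n$. Then

$$\chi_{\rm s}=\frac{n^2\mathcal D_{cc}}{\mathcal D_{cc}\mathcal D_{rr}-\mathcal D_{cr}^2}\simeq-\frac{in^2q^2}{\zeta\omega}\,\frac{\omega-cq+i\Gamma_\eta}{\omega-cq+i\Gamma},$$

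which is Eq. (17). With $k_\sigma=k$, Eq. (18) follows from

$$\frac{\Gamma_\zeta}{\Gamma_\eta}=\frac{3\Delta^2}{4c^2\zeta\eta},\qquad\zeta\eta=\frac{n^2k^2R(1/5)}{3R(-1/3)},\qquad\frac{\Delta^2}{c^2}=\frac{n^2k^2}{3}\frac{(1-r_m)^2}{r_m}\frac{(1+\bar g)^2}{1+2\bar g}.$$

To derive Eq. (19), we put $\mathcal Z=Z_1$ in Eq. (C1) and measure $\mathcal D$ in units of $n^2/N_\downarrow$. At fixed $z$ and $d$, the inertia of the light atoms and the pressure of the heavy atoms are $O(r_m)$. The mean-field term obeys $|g|N_\downarrow<\sqrt{r_m}$ by stability.

The Hermitian part of $Z_2$ is at least $G\bar\gamma(1/5)$, so $\|Z_2^{-1}\|\le1/[G\bar\gamma(1/5)]$. The entire tail of the continued fraction is therefore $O(q\ell\sqrt{r_m})=O(r_m)$. The drag coefficient of $\bar L$ is $8nk/(9K_*\ell)$, and $c^2\simeq r_mv_\downarrow^2/3$. We are left with

$$\frac{N_\downarrow}{n^2}\mathcal D\to\begin{pmatrix}z^2+iz/d&-iz/d\\-iz/d&-1+iz/d\end{pmatrix},\qquad\frac{\bar\chi_{\rm d,s}}{N_\downarrow}\to\frac{2\pm2-i(d/z)(z^2-1)}{z^2-1+idz}.$$

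The imaginary part gives Eq. (19).

## Appendix D: Zero sound

Without collisions or external drive, Eq. (1) gives $\delta n_\sigma=gN_\sigma Q_1(s_\sigma)\,\delta n_{-\sigma}$. Here $s_\sigma=\omega/qv_\sigma>1$ and $Q_1(s)=\sum_{j\ge1}s^{-2j}/(2j+1)$. This leads to the dispersion relation of Ref. [17],

$$g^2N_\uparrow N_\downarrow Q_1(s_\uparrow)Q_1(s_\downarrow)=1 .$$

Its left side decreases from infinity to zero above the particle-hole continuum, so there is exactly one root there. The residue of the response matrix at this root has rank one. The ratio of spin to density weight is therefore

$$\left(\frac{1-Y}{1+Y}\right)^2,\qquad Y=\frac{\delta n_\uparrow}{\delta n_\downarrow}={\rm sgn}(g)\sqrt{\frac{N_\uparrow Q_1(s_\uparrow)}{N_\downarrow Q_1(s_\downarrow)}} .$$

At equal densities $N_\sigma\propto s_\sigma$, and $sQ_1(s)$ is strictly decreasing. Any mass imbalance thus gives $|Y|\neq1$, and zero sound appears as a peak in $S_{\rm s}$.
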